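\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\X{\mathfrak X}
\renewcommand\a{\mathfrak a}
\newcommand\D{\mathcal D}
\newcommand\C{\mathcal K}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Span{\operatorname{Span}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
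\numberwithin{equation}{section}
\title{The Knop conjecture for $\Q$-Gorenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a rigid $\Q$-Gorenstein affine spherical variety is determined by its weight monoid. For smooth varieties this is the Knop conjecture, proved by Losev. Without rigidity, all $\Q$-Gorenstein varieties with a given weight monoid are degenerations of one of them. Uniqueness persists for pairs with an invariant boundary whose coefficients are less than $1/2$, and this bound is optimal. We also determine when two smooth affine spherical varieties with the same weight cone have a common finite cover.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic $0$. The letter $G$ stands for a connected reductive group, $B$ for a Borel subgroup of $G$, and $T$ for a maximal torus of $B$.

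A normal irreducible $G$-variety with a dense $B$-orbit is called {\it spherical}. If $X$ is affine and spherical, then $\K[X]=\bigoplus_{\lambda\in\X^+_X}V(\lambda)$ for a finitely generated monoid $\X^+_X$ of dominant weights, the {\it weight monoid} of $X$. The rational cone it generates is the {\it weight cone}. Varieties with equal weight monoids are called {\it $\X^+$-equivalent}. The {\it tails} of $X$ are the weights $\lambda+\mu-\nu$ for which $V(\nu)\subset V(\lambda)V(\mu)$ in $\K[X]$. They generate a simplicial cone. The primitive elements of $\Z\X^+_X$ on its edges are the {\it spherical roots}, and we write $\Psi_X$ for the set of them.

Losev, \cite[Theorems 1.2, 1.3]{Lo1}, proved that $\X^+$-equivalent affine spherical varieties $X_1,X_2$ are equivariantly isomorphic in each of two cases:
\begin{itemize}
\item[(I)] $\Psi_{X_1}=\Psi_{X_2}$;
\item[(II)] $X_1$ and $X_2$ are smooth.
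\end{itemize}
Assertion (II) had been conjectured by Knop, who deduced the Delzant conjecture from it, \cite{Kn3}. Our aim is to extend (II) to singular varieties.

\begin{defi}
Let $X,X'$ be affine spherical varieties. We call $X$ a {\it degeneration} of $X'$ if the $G$-algebra $\K[X]$ is isomorphic to $\operatorname{gr}\K[X']$ for a $G$-stable exhaustive ascending algebra filtration indexed by $\Z_{\geqslant0}$. We call $X$ {\it rigid} if it is a degeneration only of varieties equivariantly isomorphic to it.
\end{defi}

Rigidity means that the orbit of $X$ in the moduli scheme of Alexeev and Brion is open, see \cite[Section 4]{ACF2}. It holds if $X$ has no nontrivial invariant first order deformations, that is, $T^1(X)^G=0$. In particular, smooth varieties are rigid, \cite[Proposition 2.8, Corollary 2.9]{AB}. Recall that $X$ is {\it $\Q$-Gorenstein} if a nonzero multiple of the canonical divisor $K_X$ is Cartier.

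Here are our main results.

\begin{Thm}\label{T1}
Two $\X^+$-equivalent rigid $\Q$-Gorenstein affine spherical varieties are equivariantly isomorphic.
\end{Thm}

\begin{Thm}\label{T2}
Every $\Q$-Gorenstein affine spherical variety $X$ is a degeneration of a unique rigid variety $\widehat X$. The variety $\widehat X$ is $\Q$-Gorenstein and depends only on $\X^+_X$.
\end{Thm}

Corollary \ref{C:formula} expresses $\Psi_{\widehat X}$ explicitly in terms of $\X^+_X$.

Neither hypothesis of Theorem \ref{T1} can be omitted. The quadratic cone in $\K^n$, $n\geqslant 3$, is Gorenstein, and it is $\X^+$-equivalent under $\SO_n$ to the smooth affine quadric. On the other hand, Luna found two different rigid varieties with the same weight monoid, see \cite[Introduction]{BVS}. In Section \ref{S:ex} we shall see that there are such pairs whose singular loci have arbitrarily large codimension.

The $\Q$-Gorenstein condition can nevertheless be relaxed, up to an exact threshold. By a {\it boundary} on $X$ we mean a $G$-stable $\Q$-divisor $\Delta$, with all coefficients less than $1$, such that $K_X+\Delta$ is $\Q$-Cartier. Negative coefficients are allowed.

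\begin{Thm}\label{T3}
Let $X_1,\ldots,X_r$ be $\X^+$-equivalent affine spherical varieties with boundaries $\Delta_1,\ldots,\Delta_r$. Suppose that for each $i$ at least one of the following holds:
\begin{enumerate}
\item all coefficients of $\Delta_i$ are less than $1/2$;
\item no spherical root of $X_i$ is twice a simple root.
\end{enumerate}
Then $X_1,\ldots,X_r$ are degenerations of one affine spherical variety. In particular, the rigid ones among them are equivariantly isomorphic.

The last assertion becomes false if the coefficient $1/2$ is allowed in case {\rm(1)}, or the coefficient $1$ in case {\rm(2)}.
\end{Thm}

For smooth varieties one can weaken the other hypothesis of (II), the equality of the monoids. Call a simple root $\alpha$ {\it extremal} if $\alpha$ lies in the linear span of the weight cone and $\alpha^\vee$ vanishes on a facet of this cone.

\begin{Thm}\label{T4}
For smooth affine spherical varieties $X_1,X_2$ with the same weight cone the following conditions are equivalent.
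\begin{enumerate}
\item Some affine spherical variety has finite surjective $G$-morphisms to both $X_1$ and $X_2$.
\item For every extremal simple root $\alpha$, the coroot $\alpha^\vee$ takes only even values on $\X^+_{X_1}$ if and only if it does so on $\X^+_{X_2}$.
\end{enumerate}
\end{Thm}

The $\SL_2$-varieties $\K^2$ and $\SL_2/T$ show that (2) is not automatic.

Let us turn to earlier work. Avdeev and Cupit-Foutou, \cite{ACF1}, reproved (I) and extended it to nonnormal varieties. In \cite{ACF2} they described all sets of spherical roots that occur with a given weight monoid. Bravi and Van Steirteghem, \cite{BVS}, did so independently. This description rests on the classification of spherical varieties, \cite{Lu3,Lo2,BP}, and we use it, together with (I). Pezzini and Van Steirteghem, \cite{PVS}, characterized the weight monoids of smooth varieties. The closest result to ours that we know is \cite[Proposition 7.21]{ACF2}: if $\K[X]$ is factorial, then the moduli scheme for $\X^+_X$ is an affine space. The same paper proves this for monoids that are the intersection of a lattice with the Weyl chamber. In our situation the moduli scheme can be reducible (Example \ref{E2}). Theorem \ref{T2} says that its $\Q$-Gorenstein points all lie on one component, and on no other.

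The paper is organized as follows. Sections \ref{S:not} and \ref{S:comb} contain notation and known facts. In Section \ref{S:mon} we show that only certain simple roots, which we call skew, can prevent two varieties from being degenerations of a third. Section \ref{S:red} recalls two reduction procedures. In Section \ref{S:hid} we extend Losev's analysis of hidden divisors to singular varieties, and deduce a parity rule that decides whether a skew root is a spherical root. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S:un}, and Theorem \ref{T4} in Section \ref{S:cone}. Section \ref{S:ex} contains examples, which establish the optimality of the bounds.

\section{Notation and conventions}\label{S:not}
Below $X$ is always an affine spherical $G$-variety. We drop the subscript $X$ when the variety is clear. A {\it $B$-divisor} is a $B$-stable prime divisor, and a {\it color} is a $B$-divisor that is not $G$-stable. A coroot and its restriction to $\a$ are denoted by the same symbol. A character of $T$ is identified with its extension to $B$.

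\begin{longtable}{p{2.2cm}p{9.6cm}}
$\Pi$, $\omega_\alpha$& the set of simple roots, and the fundamental weight of $\alpha\in\Pi$.\\
$\lambda^*$& $=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group.\\
$\Supp\sigma$& the set of simple roots occurring in $\sigma$.\\
$\X(H)$& the character group of a group $H$.\\
$\X$, $\a$& the lattice $\Z\X^+_X$ and the space $\X\otimes\Q$.\\
$\C$& the cone in $\a^*$ dual to the weight cone.\\
$f_\lambda$& a nonzero $B$-semiinvariant rational function of weight $\lambda\in\X$.\\
$\D$& the set of $B$-divisors.\\
$\D(\alpha)$& the set of colors moved by the minimal parabolic subgroup attached to $\alpha\in\Pi$.\\
$\varphi_D$& the element $\lambda\mapsto\operatorname{ord}_Df_\lambda$ of $\X^*$.\\
$\Pic(X)_\Q$& $=\Pic(X)\otimes\Q\subset\Cl(X)\otimes\Q$.\\
$G*_HZ$& the homogeneous bundle with base $G/H$ and fiber $Z$.
\end{longtable}

\section{Colors, spherical roots and the canonical class}\label{S:comb}
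The cone $\C$ contains no line. The vectors $\varphi_D$, $D\in\D$, are nonzero and generate it. The group $\Cl(X)$ is the quotient of $\Z^{\D}$ by the divisors of the functions $f_\lambda$. Spherical roots are nonnegative combinations of simple roots, and distinct spherical roots have nonpositive scalar product.

\begin{Prop}[\cite{Lu2,Lu3}]\label{P:types}
Each $\alpha\in\Pi$ has exactly one of the following types.
\begin{itemize}
\item[a)] $\D(\alpha)=\varnothing$ and $\alpha^\vee|_\a=0$.
\item[b)] $\alpha\in\Psi$, $\D(\alpha)=\{D^+,D^-\}$, $\varphi_{D^+}+\varphi_{D^-}=\alpha^\vee$, $\pair{\varphi_{D^\pm}}\alpha=1$.
\item[c)] $2\alpha\in\Psi$, $\D(\alpha)=\{D\}$, $\varphi_D=\alpha^\vee/2$.
\item[d)] $\Q\alpha\cap\Psi=\varnothing$, $\D(\alpha)=\{D\}$, $\varphi_D=\alpha^\vee$.
\end{itemize}
Call $D\in\D$ {\rm plain} if it is $G$-stable or lies in $\D(\beta)$ for some $\beta$ of type {\rm b)}. If $D$ is plain, $\sigma\in\Psi$ and $\pair{\varphi_D}\sigma>0$, then $\sigma\in\Pi$ and $D\in\D(\sigma)$.
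\end{Prop}

If $D$ is not plain, then $\varphi_D$ is a positive multiple of $\beta^\vee$, where $D\in\D(\beta)$. Hence, for $\alpha$ of type b) or c),
\begin{equation}\label{e:pos}
\pair{\varphi_D}\alpha>0\iff D\in\D(\alpha).
\end{equation}
Note also that $\alpha$ has type a) if and only if $\alpha^\vee|_\a=0$.

\begin{Lem}\label{L:table}
Let $\sigma\in\Psi\setminus(\Pi\cup2\Pi)$.
\begin{enumerate}
\item All positive numbers of the form $\pair{\beta^\vee}\sigma$, $\beta\in\Pi$, are equal to one number $d(\sigma)\in\{1,2\}$. The corresponding roots $\beta$ have type {\rm d)}. If $d(\sigma)=2$, they do not lie in $\a$.
\item Suppose $\Supp\sigma$ is contained in a diagram of type $A$ and the nonzero coefficients of $\sigma$ are equal. Then exactly two roots $\beta\in\Supp\sigma$ satisfy $\pair{\beta^\vee}\sigma>0$, and the others have type {\rm a)}.
\end{enumerate}
\end{Lem}
\begin{proof}
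If $\pair{\beta^\vee}\sigma>0$, then $\beta^\vee|_\a\neq0$ and no multiple of $\beta$ is a spherical root. So $\beta$ has type d). The rest is read off the list of spherical roots, which also records the roots of type a) in their supports, see \cite[Table 1]{Wa}, \cite[Section 2.2]{BVS}.

In the list, the value $2$ occurs in two ways. The first is $\sigma=\beta+\beta'$ with $\beta\perp\beta'$. Then $\beta^\vee=\beta'^\vee$ on $\a$, see \cite{Lu3}, so $\beta,\beta'\notin\a$. In the second, $\Supp\sigma$ has type $A_3,B_n,D_n$ or $G_2$, and the root $\beta$ is unique and adjacent to a root of type a). Again $\beta\notin\a$. In (2), $\sigma$ is a multiple of the sum of two orthogonal simple roots, or is the sum of a chain whose inner vertices have type a).
\end{proof}

\begin{Prop}[{\cite[Theorem 1.3]{Kn2}, \cite[Theorem 2]{Lo2}}]\label{P:tails}
Every $\sigma\in\Psi$ has a positive multiple $\overline\sigma\in\X\cap\Z\Pi$ such that the following holds. Each tail is a combination of the elements $\overline\sigma$ with nonnegative integer coefficients. If $\overline\sigma=\alpha\in\Pi$, then $\alpha$ has type {\rm b)} and $\varphi_{D^+}\neq\varphi_{D^-}$ for the two elements of $\D(\alpha)$.
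\end{Prop}

Let $\kappa$ be the sum of the positive roots lying outside the span of the simple roots of type a). It depends only on $\a$. A simple root $\alpha\in\a$ is orthogonal to all roots of type a), so $\pair{\alpha^\vee}\kappa=2$.

\begin{Prop}[{\cite[Section 4]{Br}, \cite[3.6]{Lu2}}]\label{P:can}
One can take $-K_X=\sum_{D\in\D}m_DD$, where $m_D=\pair{\alpha^\vee}\kappa\geqslant2$ if $D\in\D(\alpha)$ with $\alpha$ of type {\rm d)}, and $m_D=1$ otherwise.
\end{Prop}

We fix this $K_X$. For $\lambda\in\a$ and $\alpha$ of type b), c) or d) we obtain
\begin{equation}\label{e:kappa}
\pair{\varphi_D}\lambda=m_D\ \text{ for all }D\in\D(\alpha)\quad\Longrightarrow\quad\pair{\alpha^\vee}\lambda=\pair{\alpha^\vee}\kappa .
\end{equation}
Given a boundary $\Delta$, we write $-K_X-\Delta=\sum_{D\in\D}n_DD$. All $n_D$ are positive, and $n_D=m_D$ for colors.

\section{Some remarks on weight monoids and simple roots}\label{S:mon}
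In this section we put $\Gamma=\X^+_X$. An extremal ray of $\C$ is called {\it free} if it is not spanned by any $\beta^\vee$, $\beta\in\Pi$.

\begin{Lem}\label{L:free}
\begin{enumerate}
\item If $D$ is plain, then $\varphi_D$ is primitive in $\X^*$.
\item If $D$ is $G$-stable, then $\varphi_D$ spans a free ray.
\item The primitive vector of any free ray equals $\varphi_D$ for a plain $D$.
\end{enumerate}
\end{Lem}
\begin{proof}
For a plain color, $\varphi_D$ takes the value $1$ on a spherical root. Let $D$ be $G$-stable. The regular functions of order at least $2$ along $D$ form a proper $G$-submodule of the ideal of $D$. So some $f_\lambda$ has order $1$, and (1) follows.

Next, $\K[X]$ is a proper $G$-submodule of $\K[X\setminus D]$. So some $f_\lambda$ has $D$ as its only pole, and $\varphi_D$ is not in the cone generated by the other vectors $\varphi_{D'}$. That cone contains all $\beta^\vee$, which proves (2).

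Finally, a free ray contains some $\varphi_D$, and such a $D$ must be plain.
\end{proof}

For $\alpha\in\Pi\cap\a$ let $R(\alpha)$ be the set of vectors $\varrho$ that span extremal rays of $\C$ and satisfy $\pair\varrho\alpha=1$. It is nonempty because $\alpha^\vee\in\C$. The root $\alpha$ is extremal, in the sense of the introduction, exactly when $\alpha^\vee/2\in R(\alpha)$.

\begin{defi}
A root $\alpha\in\Pi\cap\a$ is {\it balanced} if $R(\alpha)$ consists of two vectors with sum $\alpha^\vee$. It is {\it skew} if $R(\alpha)$ consists of one vector $\varrho_\alpha$ and $\eta_\alpha:=\alpha^\vee-2\varrho_\alpha\neq0$.
\end{defi}

The properties of being extremal, balanced and skew exclude each other and depend only on the weight cone. If $\alpha$ is skew, then $\eta_\alpha\in\C$. Indeed, write $\alpha^\vee$ as a nonnegative combination of generators of the extremal rays. Evaluation at $\alpha$ shows that the coefficient of $\varrho_\alpha$ is at least $2$. It follows that a face of $\C$ contains $\alpha^\vee$ if and only if it contains $\varrho_\alpha$ and $\eta_\alpha$.

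\begin{Lem}\label{L:simple}
Let $\alpha\in\Pi\cap\a$.
\begin{enumerate}
\item Every $\varrho\in R(\alpha)\setminus\{\alpha^\vee/2\}$ spans a free ray.
\item If $\alpha$ is balanced, then $\pair{\alpha^\vee}\sigma\leqslant0$ for all $\sigma\in\Psi\setminus\Pi$.
\item If $\alpha$ has type {\rm c)}, it is extremal. If $\alpha$ has type {\rm b)}, it is extremal, balanced or skew, and the set $S(\alpha):=\{\varphi_D\mid D\in\D(\alpha)\}$ equals $\{\alpha^\vee/2\}$, $R(\alpha)$ or $\{\varrho_\alpha,\varrho_\alpha+\eta_\alpha\}$, respectively.
\end{enumerate}
\end{Lem}
\begin{proof}
The only simple coroot positive on $\alpha$ is $\alpha^\vee$. This gives (1). Assertion (2) follows from (1), Lemma \ref{L:free}(3) and Proposition \ref{P:types}. For (3), note that $\varnothing\neq R(\alpha)\subset\{\varphi_D\mid D\in\D(\alpha)\}$ by \eqref{e:pos}.
\end{proof}

Let $\Psi(\Gamma)$ be the union of the sets $\Psi_{X'}$ over all affine spherical $X'$ with weight monoid $\Gamma$. This finite set is described explicitly in \cite[Section 6]{ACF2}. For instance, a skew root $\alpha$ belongs to it if and only if $\alpha\in\X$ and $\varrho_\alpha\in\X^*$. By Lemma \ref{L:simple}(3), the set $S(\alpha)$ is well defined for $\alpha\in\Psi(\Gamma)\cap\Pi$. Its elements are primitive in $\X^*$.

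\begin{Thm}[{\cite[Theorem 6.9 and Section 4]{ACF2}; see also \cite{BVS}}]\label{T:ACF}
\
\begin{enumerate}
\item A set $\Sigma\subset\Psi(\Gamma)$ is the set of spherical roots of an affine spherical variety with weight monoid $\Gamma$ if and only if, for all $\alpha\in\Sigma\cap\Pi$, $\varphi\in S(\alpha)$ and $\sigma\in\Sigma\setminus\{\alpha\}$,
\begin{equation}\label{e:AP}
\text{either }\pair\varphi\sigma\leqslant0,\quad\text{or }\sigma\in\Pi\text{ and }\varphi\in S(\sigma).
\end{equation}
\item Let $X,X'$ be $\X^+$-equivalent. Then $X$ is a degeneration of $X'$ if and only if $\Psi_X\subset\Psi_{X'}$.
\end{enumerate}
\end{Thm}

Most instances of \eqref{e:AP} hold automatically; compare the irreducibility criteria in \cite[Section 7]{ACF2}.

\begin{Lem}\label{L:auto}
Let $\alpha\in\Psi(\Gamma)\cap\Pi$, $\varphi\in S(\alpha)$ and $\sigma\in\Psi(\Gamma)\setminus\{\alpha\}$. Then \eqref{e:AP} holds, except possibly when $\alpha$ is skew and $\varphi=\varrho_\alpha+\eta_\alpha$.
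\end{Lem}
\begin{proof}
We may assume that $\sigma\in\Psi_X$ and $\pair\varphi\sigma>0$. If $\varphi$ spans a free ray, then $\varphi=\varphi_D$ for a plain $D\in\D_X$, and Proposition \ref{P:types} gives \eqref{e:AP}. By Lemma \ref{L:simple}, the remaining case is $\varphi=\alpha^\vee/2$. Here $\pair{\alpha^\vee}\sigma\geqslant2$. Since $\sigma\ne\alpha$ and $2\alpha$ is not primitive in $\X$, we get $\sigma\notin\Pi\cup2\Pi$. Now $\alpha\in\a$ contradicts Lemma \ref{L:table}(1).
\end{proof}

\begin{defi}
For $\alpha\in\Pi$ let $F_\alpha$ be the smallest face of $\C$ containing $\alpha^\vee$. Let $\Pi_\alpha$ be the connected component of $\alpha$ in the Dynkin diagram of $\{\beta\in\Pi\mid\beta^\vee\in F_\alpha\}$. Put
$$N(\alpha)=\#\{\beta\in\Pi_\alpha\setminus\{\alpha\}\mid \beta^\vee|_\a\neq0\text{ and }\beta\text{ is not balanced}\}.$$
\end{defi}

The number $N(\alpha)$ depends only on the weight cone.

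\section{Reductions}\label{S:red}
The first reduction comes from the local structure theorem. Let $F$ be a face of $\C$, and choose $\mu\in\X^+_X$ with $F=\C\cap\mu^\perp$. Let $M$ be the standard Levi subgroup with simple roots $\Pi_F=\{\beta\in\Pi\mid\beta^\vee\in F\}$.

\begin{Prop}[{\cite[Propositions 5.3, 5.4]{Lo1}}]\label{P:loc}
The open set $\{f_\mu\neq0\}\subset X$ is the product of the unipotent radical of $BM$ and an affine spherical $M$-variety $X(F)$ with weight monoid $\X^+_X+\Z\mu$. Restriction identifies $\{D\in\D_X\mid\varphi_D\in F\}$ with $\D_{X(F)}$. It preserves the vectors $\varphi_D$ and the sets $\D(\beta)$, $\beta\in\Pi_F$. Moreover, $\Psi_{X(F)}=\Psi_X\cap\Span_\Q\Pi_F$.
\end{Prop}

Thus the dual cone for $X(F)$ is $F$, and a root in $\Pi_F$ has the same type for $X$ and $X(F)$. A $\Q$-Cartier divisor restricts to a $\Q$-Cartier divisor, and $X(F)$ is smooth if $X$ is.

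The second reduction passes to the unique closed orbit $G/H$ of $X$. The group $H$ is reductive. By the slice theorem, \cite{Lu1}, $X\cong G*_HZ$ for an affine $H$-variety $Z$ whose only closed orbit is a point. If $X$ is smooth, $Z$ is an $H$-module. Let $\pi:X\to G/H$ be the projection.

\begin{Lem}\label{L:pic}
The preimage under $\pi$ of a prime divisor is a prime divisor, and $\pi^*:\Pic(G/H)_\Q\to\Pic(X)_\Q$ is an isomorphism.
\end{Lem}
\begin{proof}
Since $Z$ is normal, its irreducible components are disjoint. They are permuted transitively by $H$, and one of them contains a fixed point. So $Z$ is irreducible, and the first claim follows.

The map $\pi^*$ is injective because $\pi$ is a retraction. Every line bundle on $X$ has a $G$-linearized power $\mathcal L$. The bundle $\mathcal L\otimes\pi^*(\mathcal L|_{G/H})^{-1}$ has a nowhere vanishing invariant section over the closed orbit. By complete reducibility, it extends to an invariant section over $X$. The zero set of the extension is closed and $G$-stable and misses the closed orbit, so it is empty.
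\end{proof}

\section{Hidden divisors and a parity rule}\label{S:hid}
Following \cite[Definition 6.2]{Lo1}, we call $D\in\D$ {\it hidden} if every noninvertible regular $B$-semiinvariant function vanishes on $D$. This means that $\varphi_D$ lies in the relative interior of $\C$. For smooth varieties, Losev used the classification of spherical Levi subgroups to relate hidden divisors to the spaces $\SL_n/\GL_{n-1}$, \cite[Proposition 6.6]{Lo1}. We obtain a version of this for arbitrary singularities by using duality for the colors of the closed orbit.

\begin{Prop}\label{P:hidden}
Suppose that $X$ has a hidden divisor $D_0$ and $\Pic(X)_\Q\neq0$. Then the following hold.
\begin{enumerate}
\item $D_0$ spans $\Pic(X)_\Q$.
\item There is exactly one $\alpha\in\Pi$ with $D_0\in\D(\alpha)$. The component $\Pi_0$ of $\Pi$ containing $\alpha$ has type $A_{n-1}$, $n\geqslant2$.
\item If $n=2$, then $\alpha$ has type {\rm b)}. If $n\geqslant3$, then $\sum_{\beta\in\Pi_0}\beta$ is a tail of $X$.
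\end{enumerate}
\end{Prop}
\begin{proof}
After passing to a finite cover, $G$ is the product of a torus and a simply connected group. Then $\K[G]$ is factorial, and its units are scalar multiples of characters.

{\it Step 1.} We use the extended weight monoid $\widehat\Gamma$ of the closed orbit $G/H$, see, for example, \cite{Av}. It consists of the weights $(\lambda,\chi)\in\X(B)\times\X(H)$ of the nonzero $(B\times H)$-semiinvariants in $\K[G]$. Such a semiinvariant is determined by its weight up to a scalar, because $G/H$ is spherical. Taking divisors identifies $\widehat\Gamma$, modulo its invertible elements, with the free monoid generated by the colors of $G/H$. A color of weight $(\lambda,\chi)$ is moved by $\beta\in\Pi$ if and only if $\pair{\beta^\vee}\lambda\neq0$.

Since $H$ is reductive, a $G$-module contains the character $\chi$ of $H$ if and only if its dual contains $-\chi$. So $(\lambda,\chi)\mapsto(\lambda^*,-\chi)$ is an involutive automorphism of $\widehat\Gamma$. It induces an involution $E\mapsto E^*$ of the colors of $G/H$. The sum $E+E^*$ is the divisor of a semiinvariant of weight $(\lambda+\lambda^*,0)$, that is, of a function on $G/H$.

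{\it Step 2.} The pull-back of this function to $X$ is not invertible, so it vanishes on $D_0$. Thus $D_0$ equals $\pi^{-1}(E)$ or $\pi^{-1}(E^*)$ for {\it every} color $E$ of $G/H$. The colors span $\Pic(G/H)_\Q$, which is nonzero by Lemma \ref{L:pic}. We conclude that $G/H$ has exactly two colors $E_0\neq E_0^*$, where $D_0=\pi^{-1}(E_0)$. Their classes are opposite and have infinite order. This proves (1).

{\it Step 3.} Let $(\lambda_0,\chi_0)$ be a weight of $E_0$. No nonzero multiple of $\chi_0$ extends to $G$, since no nonzero multiple of $E_0$ is principal. Restriction identifies $\X(H)\otimes\Q$ with $\X(Z(H)^\circ)\otimes\Q$. Therefore $Z(H)^\circ\cap(G,G)$ has positive dimension, and $H$ lies in a proper Levi subgroup. After conjugation, $H$ lies in the standard Levi subgroup $L$ with simple roots $\Pi\setminus\{\delta\}$, for some $\delta\in\Pi$.

The module $V(\omega_\delta)^*$ has an $L$-stable line, so $\widehat\Gamma$ contains a pair $(\omega_\delta,\chi)$. Hence $\omega_\delta\equiv a\lambda_0+b\lambda_0^*$ modulo $\X(G)$, with integers $a,b\geqslant0$. As $\lambda_0$ is dominant and does not lie in $\X(G)$, we get $a+b=1$. So $\lambda_0\equiv\omega_\alpha$ for some $\alpha\in\{\delta,\delta^*\}$, and $\alpha$ is the only simple root moving $D_0$.

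Let $\theta$ be the highest root of the component $\Pi_0$ containing $\alpha$. The adjoint module $V(\theta)$ has a nonzero $L$-fixed vector, so $(\theta,0)\in\widehat\Gamma$. The corresponding divisor on $G/H$ is principal, hence is a multiple of $E_0+E_0^*$. Thus
$$\theta=c(\omega_\alpha+\omega_{\alpha^*}),\qquad c\in\Z_{>0}.$$
The highest root is a fundamental weight except in types $A$ and $C$. So either $\Pi_0$ has type $A_{n-1}$ and $\alpha$ is an end vertex, or $\Pi_0$ has type $C_n$, $n\geqslant2$, and $\theta=2\omega_\alpha$. In the second case $L$ has two independent invariants in $\bigwedge^2\K^{2n}$. Then the second fundamental weight occurs in $\K[G/H]$, although it is not a multiple of $\omega_\alpha$ modulo $\X(G)$. This contradiction proves (2).

{\it Step 4.} If $n=2$, then $\alpha$ moves both $\pi^{-1}(E_0)$ and $\pi^{-1}(E_0^*)$, so it has type b). Let $n\geqslant3$. The space $G/L\cong\SL_n/\GL_{n-1}$ is the variety of projectors $p$ of rank one in $\K^n$. The entries of $x=p-\frac1n\operatorname{Id}$ span $V(\theta)\subset\K[G/L]$, and
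$$\textstyle x^2=(1-\frac2n)x+(\frac1n-\frac1{n^2})\operatorname{Id}.$$
Hence $V(\theta)\subset V(\theta)V(\theta)$ in $\K[G/L]\subset\K[X]$. So $\theta=\sum_{\beta\in\Pi_0}\beta$ is a tail.
\end{proof}

\begin{Cor}\label{C:hidden}
In the situation of Proposition \ref{P:hidden}:
\begin{enumerate}
\item $\Pi_0$ contains no root of type {\rm c)} and an even number of roots of type {\rm d)};
\item if $\beta\in\Pi_0$ has type {\rm d)}, then $\pair{\beta^\vee}\sigma>0$ for some $\sigma\in\Psi\setminus\Pi$;
\item if $\beta\in\Pi_0\setminus\{\alpha\}$ has type {\rm b)}, then $S(\beta)$ has two elements.
\end{enumerate}
\end{Cor}
\begin{proof}
The case $n=2$ is clear. For $n\geqslant3$, Proposition \ref{P:tails} gives
$$\textstyle\sum_{\beta\in\Pi_0}\beta=\overline\sigma_1+\ldots+\overline\sigma_s,\qquad\sigma_j\in\Psi.$$
The supports of the $\overline\sigma_j$ partition $\Pi_0$, and all nonzero coefficients equal $1$. If $\overline\sigma_j$ is a simple root, apply the last assertion of Proposition \ref{P:tails}. Otherwise, by Lemma \ref{L:table}, $\Supp\sigma_j$ consists of roots of type a) and of two roots of type d), whose coroots are positive on $\sigma_j$.
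\end{proof}

The next proposition is the key step of the paper.

\begin{Prop}\label{P:parity}
Let $\Delta$ be a boundary on $X$ and $\alpha$ a skew root. Then at least one of the following assertions holds.
\begin{enumerate}
\item $\alpha\in\Psi_X$ if and only if $N(\alpha)$ is even.
\item $\alpha\notin\Psi_X$, and there is $\lambda\in\a$ such that $\pair{\varphi_D}\lambda=n_D$ whenever $\varphi_D\in F_\alpha$.
\end{enumerate}
If $X$ is smooth, then {\rm(1)} holds.
\end{Prop}
\begin{proof}
Put $Y=X(F_\alpha)$. The divisor $\sum_{D\in\D_Y}n_DD$ is $\Q$-Cartier on $Y$. In this proof the words ``skew'' and ``balanced'' always refer to the cone $\C$ of $X$.

{\it Case 1:} $\Pic(Y)_\Q=0$. Then there is $\lambda$ as in (2). It is positive on $F_\alpha\setminus\{0\}$, so $\pair{\eta_\alpha}\lambda>0$. If $\alpha$ were in $\Psi_X$, both $\varrho_\alpha$ and $\varrho_\alpha+\eta_\alpha$ would take the value $1$ on $\lambda$. So (2) holds.

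Before treating the other case, observe that some $D_0\in\D(\alpha)$ is hidden in $Y$. Indeed, $\alpha$ has type b) or d), and both $\varrho_\alpha+\eta_\alpha$ and $\alpha^\vee$ lie in the relative interior of $F_\alpha$. Since $\dim F_\alpha\geqslant2$, this face is generated by the vectors $\varphi_D$, $D\in\D_Y\setminus\{D_0\}$. In particular, the family $(\varphi_D)_{D\in\D_Y}$ is linearly dependent, so $\Cl(Y)\otimes\Q\neq0$. Thus Case 1 does not occur for smooth $X$.

{\it Case 2:} $\Pic(Y)_\Q\neq0$. Proposition \ref{P:hidden} applies to $Y$ and $D_0$, with $\Pi_0=\Pi_\alpha$. As $D_0$ spans $\Pic(Y)_\Q$, there is $\lambda\in\a$ such that
$$\pair{\varphi_D}\lambda=n_D\quad\text{for all }D\in\D_Y\setminus\{D_0\}.$$
Again $\lambda$ is positive on $F_\alpha\setminus\{0\}$.

Let $\beta\in\Pi_\alpha\setminus\{\alpha\}$ have type b). Since $D_0\notin\D(\beta)$, the elements of $S(\beta)$ take the value $1$ on $\lambda$. If $\beta$ were skew, $\lambda$ would vanish on $\eta_\beta\in F_\alpha\setminus\{0\}$, which is impossible. By Corollary \ref{C:hidden}(3) and Lemma \ref{L:simple}(3), $\beta$ is therefore balanced. On the other hand, a root of type d) in $\Pi_\alpha$ is not balanced, by Corollary \ref{C:hidden}(2), the inclusion $\Psi_Y\subset\Psi_X$ and Lemma \ref{L:simple}(2).

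There are no roots of type c) in $\Pi_\alpha$. So $N(\alpha)$ is the number of roots of type d) in $\Pi_\alpha\setminus\{\alpha\}$. By Corollary \ref{C:hidden}(1), it is even exactly when $\alpha$ does not have type d), that is, when $\alpha\in\Psi_X$.
\end{proof}

\section{Union of the systems of spherical roots}\label{S:un}
In this section we prove Theorems \ref{T1}--\ref{T3}, except for the optimality of the bounds, which is shown in Example \ref{E1}. We denote the common weight monoid by $\Gamma$.

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T1}]
Theorem \ref{T1} is the case $\Delta_i=0$ of Theorem \ref{T3}. By Theorem \ref{T:ACF}, it suffices to check \eqref{e:AP} for $\Sigma=\bigcup_i\Psi_{X_i}$. So let $\alpha\in\Psi_{X_i}\cap\Pi$, $\varphi\in S(\alpha)$ and $\sigma\in\Psi_{X_j}\setminus\{\alpha\}$.

{\it Step 1.} If $\alpha\in\Psi_{X_j}$, then \eqref{e:AP} follows from Theorem \ref{T:ACF} applied to $\Psi_{X_j}$. So let $\alpha\notin\Psi_{X_j}$. By Lemma \ref{L:auto}, we may assume that $\alpha$ is skew and
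$$\varphi=\varrho_\alpha+\eta_\alpha=\tfrac12(\alpha^\vee+\eta_\alpha).$$
Since $\pair\varphi\sigma$ is an integer, it is enough to prove that
\begin{equation}\label{e:goal}
\pair{\alpha^\vee}\sigma+\pair{\eta_\alpha}\sigma<2.
\end{equation}

{\it Step 2.} Proposition \ref{P:parity} for $X_i$ shows that $N(\alpha)$ is even. Hence alternative (2) of that proposition holds for $X_j$. Let $\lambda$ be the weight it provides. From now on all divisors are taken on $X_j$.

By \eqref{e:kappa}, $\pair{\alpha^\vee}\lambda=2$. The vector $\varrho_\alpha\in S(\alpha)$ is primitive and spans a free ray. So $\varrho_\alpha=\varphi_{D_1}$ for a plain divisor $D_1$, and
$$\pair{\eta_\alpha}\lambda=2(1-n_{D_1}).$$
Here $1-n_{D_1}$ is the coefficient of $D_1$ in $\Delta_j$. Thus $\pair{\eta_\alpha}\lambda<2$. If $\sigma\in2\Pi$, the hypothesis gives $\pair{\eta_\alpha}\lambda<1$.

The vector $\eta_\alpha$ is a nonnegative combination of the vectors $\varphi_D$ lying in $F_\alpha$. So for any $c>0$,
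\begin{equation}\label{e:c}
\pair{\varphi_D}\sigma\leqslant c\,n_D\ \text{ for all }D\quad\Longrightarrow\quad\pair{\eta_\alpha}\sigma\leqslant c\pair{\eta_\alpha}\lambda .
\end{equation}

{\it Step 3.} We distinguish three cases.

{\it Case 1:} $\sigma\in\Pi$. Then $\pair{\alpha^\vee}\sigma\leqslant0$. By \eqref{e:pos}, we may take $c=1$ in \eqref{e:c}, and \eqref{e:goal} follows.

{\it Case 2:} $\sigma=2\beta$, $\beta\in\Pi$. We have $\beta\neq\alpha$, because $2\alpha$ is not primitive in $\X$. So $\pair{\alpha^\vee}\sigma\leqslant0$. By \eqref{e:pos}, we may take $c=2$. Now \eqref{e:goal} follows from $\pair{\eta_\alpha}\lambda<1$.

{\it Case 3:} $\sigma\notin\Pi\cup2\Pi$. If $\pair{\varphi_D}\sigma>0$, then $D$ is not plain. By Lemma \ref{L:table}(1), $D$ is moved by a root of type d), so $\pair{\varphi_D}\sigma=d(\sigma)$ and $n_D\geqslant2$. We may take $c=d(\sigma)/2$, and we get $\pair{\eta_\alpha}\sigma<d(\sigma)$. Since $\alpha\in\a$, the same lemma gives $\pair{\alpha^\vee}\sigma\leqslant2-d(\sigma)$. Adding these inequalities, we obtain \eqref{e:goal}.
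\end{proof}

For Theorem \ref{T2} we need to compare the canonical classes of $\X^+$-equivalent varieties.

\begin{Lem}\label{L:transfer}
Let $F$ be a face of $\C$, and let $\lambda\in\a$ satisfy $\pair{\varphi_D}\lambda=m_D$ for all $D\in\D_X$ with $\varphi_D\in F$. Then:
\begin{enumerate}
\item no skew root $\alpha\in\Psi(\Gamma)$ has $\alpha^\vee\in F$;
\item if $X'$ is $\X^+$-equivalent to $X$, then $\pair{\varphi_D}\lambda=m_D$ for all $D\in\D_{X'}$ with $\varphi_D\in F$.
\end{enumerate}
\end{Lem}
\begin{proof}
The weight $\lambda$ is positive on $F\setminus\{0\}$. By \eqref{e:kappa}, $\pair{\alpha^\vee}\lambda=\pair{\alpha^\vee}\kappa$ whenever $\alpha^\vee\in F\setminus\{0\}$. By Lemma \ref{L:free}(3), $\lambda$ equals $1$ on the primitive vector of each free ray of $\C$ contained in $F$. For a root $\alpha$ as in (1) we would get $0<\pair{\eta_\alpha}\lambda=2-2$. This proves (1).

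Let $D$ be as in (2). By (1), $\varphi_D$ is not of the form $\varrho_\alpha+\eta_\alpha$ with $\alpha\in\Psi_{X'}$ skew. Lemmas \ref{L:free} and \ref{L:simple} leave three possibilities:
\begin{itemize}
\item $D$ is plain and $\varphi_D$ is the primitive vector of a free ray;
\item $D\in\D(\alpha)$ and $\varphi_D=\alpha^\vee/2$, where $\alpha\in\a$ has type b) or c) for $X'$;
\item $D\in\D(\alpha)$ and $\varphi_D=\alpha^\vee$, where $\alpha$ has type d) for $X'$.
\end{itemize}
The value $\pair{\varphi_D}\lambda$ is $1$, $1$ and $\pair{\alpha^\vee}\kappa$, respectively. In each case it equals $m_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T:ACF}(2) and (I), $X$ is a degeneration of some rigid variety $X'$: take $\Psi_{X'}\supset\Psi_X$ maximal. In view of Theorem \ref{T1}, it remains to show that any such $X'$ is $\Q$-Gorenstein.

Let $G/H$ be the closed orbit of $X$. Choose $f_\mu\in\pi^*\K[G/H]$ vanishing on the preimages of all colors of $G/H$, and put $F=\C\cap\mu^\perp$. By Lemma \ref{L:pic}, $K_X$ is $\Q$-linearly equivalent to a combination of these preimages. So there is $\lambda$ as in Lemma \ref{L:transfer}. By that lemma, a nonzero multiple of $K_{X'}$ is principal on the open set $U=\{f_\mu\neq0\}\subset X'$.

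The $G$-translates of $f_\mu$ have no common zero on $X$. So $V(\mu)$ generates the unit ideal of $\K[X]=\operatorname{gr}\K[X']$. As $\K[X]$ is multiplicity free, $V(\mu)$ is homogeneous. Hence it lies in the component of degree $0$ and generates the unit ideal there. That component is a subalgebra of $\K[X']$. Therefore the $G$-translates of $U$ cover $X'$, and $K_{X'}$ is $\Q$-Cartier.
\end{proof}

We can now recover $\Psi_{\widehat X}$ from the monoid. This applies in particular to smooth $X$, for which $\widehat X=X$.

\begin{Cor}\label{C:formula}
Let $X$ be $\Q$-Gorenstein with weight monoid $\Gamma$. Let $A$ be the set of skew roots $\alpha\in\Psi(\Gamma)$ with $N(\alpha)$ even. Then $A$ is the set of skew roots in $\Psi_X$, and
$$\Psi_{\widehat X}=A\cup\{\sigma\in\Psi(\Gamma)\mid\sigma\text{ is not skew},\ \pair{\alpha^\vee-\varrho_\alpha}\sigma\leqslant0\text{ for all }\alpha\in A\}.$$
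If a nonzero multiple of $K_X$ is principal, then every affine spherical variety with weight monoid $\Gamma$ is a degeneration of $\widehat X$.
\end{Cor}
\begin{proof}
For $\Delta=0$ and a skew $\alpha\in\Psi(\Gamma)$, Lemma \ref{L:transfer}(1) excludes alternative (2) of Proposition \ref{P:parity}. This proves the first claim, for $\widehat X$ as well as for $X$.

If $\sigma\in\Psi(\Gamma)\cap\Pi$ is not skew, the elements of $S(\sigma)$ span extremal rays. The vector $\alpha^\vee-\varrho_\alpha$ does not, as it is not in $R(\alpha)$. So \eqref{e:AP} shows that $\Psi_{\widehat X}$ is contained in the right-hand side. Conversely, if $\sigma$ lies in the right-hand side, then $\Psi_{\widehat X}\cup\{\sigma\}$ satisfies \eqref{e:AP} by Lemma \ref{L:auto}. Rigidity gives $\sigma\in\Psi_{\widehat X}$.

For the last claim apply Lemma \ref{L:transfer}(1) with $F=\C$. It shows that $\Psi(\Gamma)$ has no skew roots, so $\Psi_{\widehat X}=\Psi(\Gamma)$.
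\end{proof}

\begin{Cor}
Let $Y_1,Y_2$ be smooth spherical Fano varieties such that the $G$-modules $H^0(Y_1,-kK_{Y_1})$ and $H^0(Y_2,-kK_{Y_2})$ are isomorphic for all $k\geqslant0$. Then there is a smooth spherical Fano variety $Y$ with the following property. For $i=1,2$, some flat projective family of $G$-varieties over $\K$ has fiber $Y_i$ at $0$ and fiber $Y$ at all other points.
\end{Cor}
\begin{proof}
The anticanonical cones $X_i$ over $Y_i$ are $\X^+$-equivalent $\Q$-Gorenstein spherical $(G\times\K^\times)$-varieties. So they are degenerations of one variety $\widehat X$. Put $Y=\Proj\K[\widehat X]$. The families are obtained by applying $\Proj$, for the grading given by $\K^\times$, to the Rees algebras of the two filtrations. Being smooth and Fano is an open condition in such a family, so $Y$ is smooth and Fano.
\end{proof}

\section{Smooth varieties with the same weight cone}\label{S:cone}
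\begin{proof}[Proof of Theorem \ref{T4}]
We may replace $G$ by a finite cover, since a variety as in (1) can afterwards be divided by the kernel of the covering. So we assume that $\K[G]$ is factorial.

{\it Step 1.} Let $X$ be smooth and $\alpha$ extremal. We claim that $\alpha^\vee$ is even on $\X$ if and only if $\Q\alpha\cap\Psi\neq\varnothing$.

If $\alpha$ has type b) or c), then $\alpha^\vee/2=\varphi_D$ is integral. Let $\alpha$ have type d), and consider the $M$-variety $Y=X(F_\alpha)$. Since $F_\alpha$ is a ray and $\alpha\in\a$, all simple roots of $M$ other than $\alpha$ have type a) and are orthogonal to $\alpha$. The corresponding simple factors act trivially on $Y$. Moreover, $\Psi_Y\subset\Q\alpha$, so $\Psi_Y=\varnothing$.

Let $M/H$ be the closed orbit of $Y$, and suppose $(M,M)\not\subset H$. Then the image of $H$ in the quotient $\PGL_2$ of $M$ attached to $\alpha$ is a proper reductive spherical subgroup. It lies in the normalizer $N$ of a maximal torus. So $Y$ maps onto $\PGL_2/N$ and has a nonzero tail, a contradiction. Hence $M/H$ is a torus. As $Y$ is a vector bundle over it, $\Pic(Y)=0$. The color in $\D_Y(\alpha)$ is therefore principal, and $\alpha^\vee$ takes the value $1$ on $\X$.

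{\it Step 2.} A finite surjective equivariant morphism preserves $\a$ and the cone of invariant valuations. The latter is the negative of the dual of the cone of tails, see \cite[Corollary 1.5, Lemma 5.1]{Kn1}. So the spherical roots are preserved up to positive factors, and Step 1 gives (1)$\Rightarrow$(2). From now on we assume (2).

{\it Step 3.} We show that the set $\Phi$ of the vectors $\varphi_D$, where $D$ runs over the colors, is the same for $X_1$ and $X_2$. It is enough to compare the sets $\{\varphi_D\mid D\in\D(\alpha)\}$ for each $\alpha\in\Pi$ with $\alpha^\vee|_\a\neq0$. We use Lemma \ref{L:simple}(3).

If $\alpha$ is extremal, the sets agree by Step 1. If $\alpha$ is skew, they agree by Proposition \ref{P:parity}. If $\alpha$ is not extremal, skew or balanced, it has type d) for both varieties.

Finally, a balanced root $\alpha$ has type b) for every smooth $X$. Otherwise it has type d), and its color is hidden in $Y=X(F_\alpha)$. Since $\dim F_\alpha\geqslant2$, the family $(\varphi_D)_{D\in\D_Y}$ is linearly dependent. So $\Pic(Y)_\Q=\Cl(Y)\otimes\Q\neq0$, and Corollary \ref{C:hidden}(2) contradicts Lemma \ref{L:simple}(2).

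{\it Step 4.} Let $G/H_i$ be the open orbit of $X_i$. We claim that the lattice of weights of $B$-semiinvariant rational functions on $G/H_i^\circ$ is
$$\widetilde\X=\{\lambda\in\X(T)\cap\a\mid\pair\Phi\lambda\subset\Z\}.$$
It is contained in $\widetilde\X$ because $G/H_i^\circ\to G/H_i$ is finite and \'etale. Conversely, let $\lambda\in\widetilde\X$ and choose $k>0$ with $k\lambda\in\X_{X_i}$. The divisor of $f_{k\lambda}$ on $G$ is divisible by $k$. So $f_{k\lambda}=uf^k$, where $u$ is a unit of $\K[G]$ and $f\in\K(G)$ is $B$-semiinvariant. The weight of $f$ differs from $\lambda$ by a character of $T$ vanishing on all coroots, that is, by a character of $G$. After multiplying $f$ by a character, we may assume that $f$ has weight $\lambda$ and $u$ is constant. Then $f^k$ is $H_i$-invariant, so $f$ is $H_i^\circ$-invariant.

{\it Step 5.} Remove all $G$-stable prime divisors from $X_i$. The result $X_i'$ is smooth and affine, and the complement of its open orbit has codimension at least $2$. By purity of the branch locus, the normalization of $X_i'$ in $\K(G/H_i^\circ)$ is \'etale over $X_i'$, hence smooth. Its weight monoid is $\{\lambda\in\widetilde\X\mid\pair\Phi\lambda\geqslant0\}$, which does not depend on $i$. By (II), the two normalizations are isomorphic. So we may identify $G/H_1^\circ$ and $G/H_2^\circ$ with one homogeneous space $O$.

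Let $\widetilde X_i$ be the normalization of $X_i$ in $\K(O)$. The highest weights of $\K[\widetilde X_i]\subset\K[O]$ are the elements of $\widetilde\X$ in the common weight cone. Since $\K[O]$ is multiplicity free, $\K[\widetilde X_1]=\K[\widetilde X_2]$. This proves (1).
\end{proof}

\section{Examples}\label{S:ex}
The first example is a variation on Luna's, and it completes the proof of Theorem \ref{T3}.

\begin{Ex}\label{E1}
Let $G=\SL_2\times\SO_n$, $n\geqslant3$. Let $\alpha$ be the simple root of $\SL_2$, let $\sigma$ be twice the highest weight of $\K^n$, and let $Q\subset\P^{n-1}$ be the invariant quadric. Put
$$\Gamma=\{j\alpha+k\sigma\mid j,k\in\Z,\ j\geqslant k\geqslant0\}.$$

Let $Z=\Spec\bigoplus_kV(k\sigma)$ be the affine cone over $(Q,\mathcal O(2))$. Let the maximal torus $T_1$ of $\SL_2$ act on $V(k\sigma)$ by $k\alpha$, and put $X_1=\SL_2*_{T_1}Z$. By Frobenius reciprocity, $\X^+_{X_1}=\Gamma$. The variety $X_1$ is $\Q$-Gorenstein, because $K_Q$ is a rational multiple of $\mathcal O(2)$. The algebra $\K[X_1]$ is graded by $k$ and contains $\K[\SL_2/T_1]$, so $\Psi_{X_1}=\{\alpha\}$.

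Let $X_2$ be the affine cone over $(\P^1\times\P^{n-1},\mathcal O(2,2))$. Then $\K[X_2]=\bigoplus_jS^{2j}\K^2\otimes S^{2j}\K^n$, so $\X^+_{X_2}=\Gamma$. This algebra is graded by $j$, and $V(2\alpha)\subset V(\alpha+\sigma)V(\alpha+\sigma)$. So $\Psi_{X_2}=\{\sigma\}$.

Both varieties are rigid. Indeed, spherical roots for $\Gamma$ are nonnegative combinations of the orthogonal vectors $\alpha,\sigma$, and distinct spherical roots have nonpositive scalar product. So a strictly larger set of spherical roots would be $\{\alpha,\sigma\}$. But $S(\alpha)$ consists of the functionals $j-k$ and $j+k$, and the second is positive on $\sigma\notin\Pi$. This violates \eqref{e:AP}.

Let $E\subset X_2$ be the cone over $\P^1\times Q$. The divisor $K_{X_2}+tE$ is $\Q$-Cartier exactly when the bidegree $(-2,2t-n)$ is proportional to $(2,2)$, that is, when $t=(n-2)/2$.
\begin{itemize}
\item For $n=3$ we get $t=1/2$. So the bound in case (1) of Theorem \ref{T3} is optimal.
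\item For $n=4$ we get $t=1$, and $\sigma$ is the sum of two orthogonal simple roots. So the bound in case (2) is optimal.
\item For every $n$, the singular loci of $X_1$ and $X_2$ have codimension at least $n-1$. So no bound on this codimension can replace the $\Q$-Gorenstein condition in Theorem \ref{T1}.
\end{itemize}
\end{Ex}

\begin{Ex}\label{E2}
It is not enough to impose the hypothesis on one of the two varieties; compare the reducible moduli schemes in \cite[Section 7]{ACF2}. Let $G=\SL_3$, and let $\Gamma$ be generated by $\omega_1+\omega_2$ and $3\omega_1$. This is the weight monoid of a smooth variety $X$, a homogeneous line bundle over $\SL_3/\GL_2$. In the dual basis $e_1,e_2$ we have
$$\alpha_1^\vee=e_1+3e_2,\qquad\alpha_2^\vee=e_1,\qquad\pair{e_1}{\alpha_1}=-1,\qquad\pair{e_2}{\alpha_1}=1.$$
So $\alpha_1$ is skew and belongs to $\Psi(\Gamma)$, while $N(\alpha_1)=1$. By Proposition \ref{P:parity}, $\alpha_1\notin\Psi_X$. Hence $X$ is not the only rigid variety with weight monoid $\Gamma$.
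\end{Ex}

\end{document}
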